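\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm,a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ebar}{\underline{E}}
\DeclareMathOperator{\Ind}{Ind}

\title[The equivariant $KO$-homology of $\SL_3(\ZZ)$]{A short computation of the equivariant $KO$-homology of $\SL_3(\ZZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's theorem that the equivariant $KO$-homology of the classifying space for proper actions of $\SL_3(\ZZ)$ is a sum of eight copies of the $KO$-homology of a point. The matrix reductions behind the original proof are replaced by three observations, about a square, a hexagon and a cube.
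\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $\Gamma$, the Baum--Connes conjecture \cite{BCH} and its real form predict that the assembly maps
\[K^\Gamma_\ast(\Ebar\Gamma)\to K_\ast(C^\ast_r(\Gamma))\quad\text{and}\quad KO^\Gamma_\ast(\Ebar\Gamma)\to KO_\ast(C^\ast_r(\Gamma;\RR))\]
are bijective. Here $\Ebar\Gamma$ is the classifying space for proper actions. The group $\SL_3(\ZZ)$ is a long-standing test case, in which the left hand sides can be written down explicitly.

S\'anchez-Garc\'ia \cite{SG} found the complex groups, starting from Soul\'e's model of $\Ebar\SL_3(\ZZ)$ \cite{Soule}, and B\'arcenas and Vel\'asquez \cite{BV} treated a twisted version. In the real case, Davis and L\"uck \cite{DL13} dealt with a family of crystallographic groups, and Hughes proved the following two statements \cite[Theorem~1.3 and Corollary~1.4]{Hughes}.

\begin{thm}[Theorem~\ref{thm.body}]\label{thm.intro}
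For $\Gamma=\SL_3(\ZZ)$ and every $n\in\ZZ$ there is an isomorphism $KO_n^\Gamma(\Ebar\Gamma)\cong KO_n(\ast)^8$. Explicitly, for $n\equiv0,\dots,7\pmod 8$ these groups are
\[\ZZ^8,\quad \ZZ_2^8,\quad \ZZ_2^8,\quad 0,\quad \ZZ^8,\quad 0,\quad 0,\quad 0.\]
\end{thm}

\begin{corollary}[Corollary~\ref{cor.body}]\label{cor.intro}
For $\Gamma=\GL_3(\ZZ)$ and every $n\in\ZZ$ there is an isomorphism $KO_n^\Gamma(\Ebar\Gamma)\cong KO_n(\ast)^{16}$.
\end{corollary}

Our purpose is to prove them more simply. The remaining results of \cite{Hughes}, on $\SL_2(\ZZ[\frac1p])$ and on scalar curvature, are independent of these and are not discussed here.

Hughes deduces Theorem~\ref{thm.intro} from the Bredon homology of $\Ebar\SL_3(\ZZ)$, which he quotes from \cite{SG}. Most of the work lies in that calculation. It uses nineteen orbits of cells and explicit matrix generators for their stabilisers, finds each induction map from character tables, and then puts integer matrices of sizes $11\times28$ and $28\times26$ into normal form. We are not aware of another proof; see the survey \cite{Barcenas}.

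We take the same space, but quote only its decomposition into five orbits of polytopes, and compute the Bredon homology afresh by attaching whole polytopes. The triangles retract onto a graph and contribute $\ZZ^5$. The hexagons add $\ZZ^3$. The three-dimensional cells add one generator and one relation, and a single character of $\sym(4)$ shows that the relation removes a summand $\ZZ$. Thus $8=5+3+1-1$. No fundamental domain for $\Gamma$, list of generating matrices or matrix reduction is needed.

Several of the ideas have precedents. Soul\'e already simplified his complex by hand in order to compute ordinary cohomology. Splitting a Bredon complex by a good choice of bases, as we do in Lemma~\ref{lem.cube}, is a technique of Rahm \cite{Rahm}; see also \cite{LORS}. The $K$-theoretic counterpart of that lemma is Karoubi's calculation for $\sym(n)$ acting on $\RR^n$ \cite{Karoubi}. The passage from Bredon homology to $KO$ is Hughes's \cite[Proposition~3.1]{Hughes}, and we include a brief proof of the case we use.

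Section~\ref{sec.prelim} fixes notation and carries out this passage. Section~\ref{sec.SL3} describes the space and proves the theorem.

\section{Preliminaries}\label{sec.prelim}

\subsection{Representation rings}
We write $\calr(H)$ for the real representation ring of a finite group $H$, and $D_n$ for the dihedral group of order $2n$. Say that $H$ has \emph{real type} if all its complex representations are realisable over $\RR$. Dihedral groups and products of symmetric groups have real type. For such a group $\calr(H)$ is the usual character ring, with the irreducible characters as an orthonormal basis. By Frobenius reciprocity, induction between two such groups is the transpose of restriction.

A \emph{Young subgroup} of $\sym(n)$ is a subgroup generated by transpositions. We use one classical fact about them.
\begin{enumerate}
\item[(Y)] If $K$ is a Young subgroup, then the characters $\Ind_H^K1$ form a $\ZZ$-basis of $\calr(K)$, where $H$ runs over the Young subgroups contained in $K$, up to conjugacy in $K$.
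\end{enumerate}
For a symmetric group this is the unitriangularity in Young's rule \cite[Section~4.3]{FH}, and for a product of symmetric groups one takes tensor products.

\subsection{Bredon homology}
Let $(X,A)$ be a proper $\Gamma$-CW pair, with cells oriented $\Gamma$-invariantly. Its Bredon chain complex with coefficients in $\calr$ is
\[C_k^\Gamma(X,A)=\bigoplus_\sigma\calr(\Gamma_\sigma),\]
where $\sigma$ runs over orbit representatives of the $k$-cells outside $A$, and $\Gamma_\sigma$ is the stabiliser. The differential is the cellular one, with representations induced from the stabiliser of a cell to those of its faces; representation rings along an orbit are identified by conjugation. We denote the homology by $H^\Gamma_\ast(X,A)$. It is invariant under $\Gamma$-homotopy and has long exact sequences of pairs.

Suppose that $X$ is obtained from $A$ by attaching the orbit of a (subdivided) polytope $P$ along its boundary. Then
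\begin{equation}\label{eq.exc}
H_\ast^\Gamma(X,A)=H_\ast^{\Gamma_P}(P,\partial P),
\end{equation}
because the two chain complexes coincide.

\subsection{Equivariant $KO$-homology}
For finite $H\leq\Gamma$ one has $KO_q^\Gamma(\Gamma/H)=KO_q(\RR H)$. For a proper $\Gamma$-CW complex $X$, the Atiyah--Hirzebruch spectral sequence converges to $KO^\Gamma_{p+q}(X)$, and its term $E^2_{p,q}$ is the $p$th Bredon homology group of $X$ with $KO_q(\RR H)$ in place of $\calr(H)$. See \cite[Section~4]{DL98} and \cite[Section~9]{DL13}.

\begin{lemma}\label{lem.KO}
Let $X$ be a proper $\Gamma$-CW complex whose stabilisers have real type. If $H^\Gamma_\ast(X)$ is $\ZZ^r$, concentrated in degree $0$, then $KO_n^\Gamma(X)\cong KO_n(\ast)^r$ for all $n$.
\end{lemma}

\begin{proof}
If $H$ has real type, then $\RR H$ is a product of matrix algebras over $\RR$. By Morita invariance the product map $\calr(H)\otimes KO_q(\ast)\to KO_q(\RR H)$ is an isomorphism, and it commutes with induction. So $E^2_{p,q}=H_p(C^\Gamma_\ast(X)\otimes KO_q(\ast))$. The complex $C_\ast^\Gamma(X)$ is free, hence chain homotopy equivalent to $\ZZ^r$ in degree $0$. The $E^2$-page therefore consists of the single column $E^2_{0,q}=KO_q(\ast)^r$.
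\end{proof}

\section{Equivariant $KO$-homology of $\SL_3(\ZZ)$}\label{sec.SL3}

\subsection{A classifying space for proper actions}
Identify $\Gamma=\SL_3(\ZZ)$ with $\GL_3(\ZZ)/\{\pm1\}$. The \emph{minimal vectors} of a positive definite quadratic form on $\RR^3$ are those at which it attains its minimum on $\ZZ^3\setminus\{0\}$. Let $X$ be the space of forms for which this minimum is $1$ and the minimal vectors span $\RR^3$. Let $e_1,e_2,e_3$ be the standard basis and put $e_0=-e_1-e_2-e_3$. The following classical description is our only geometric input. Further accounts are in \cite[Section~2]{Henn} and \cite[Section~2]{Gjoneski}.

\begin{thm}[Soul\'e \cite{Soule}, Ash \cite{Ash}]\label{thm.model}
The space $X$ is a $\GL_3(\ZZ)$-equivariant deformation retract of the space of positive definite forms, and so is a model for $\Ebar\Gamma$ and for $\Ebar\GL_3(\ZZ)$. It is a complex of convex polytopes, in which an open cell consists of all forms with a given set of minimal vectors, and passing to a face enlarges that set. There are five orbits of cells, represented in Table~\ref{tab.cells}. The cell $B$ consists of the forms
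\[x^2+y^2+z^2+ayz+bxz+cxy\]
with $(a,b,c)$ in the cube $[-1,1]^3$, truncated at the four corners with $abc=-1$ through the midpoints of the adjacent edges.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Cell & Position in $B$ & Minimal vectors, up to sign\\
\hline\hline
truncated cube $B$ & & $e_1,\ e_2,\ e_3$\\
hexagon $F$ & $c=-1$ & $e_1,\ e_2,\ e_3,\ e_1+e_2$\\
triangle $T$ & $a+b+c=-2$ & $e_0,\ e_1,\ e_2,\ e_3$\\
edge & $F\cap T$ & $e_0,\ e_1,\ e_2,\ e_3,\ e_1+e_2$\\
vertex $v$ & $(-1,0,-1)$ & $e_0,\ e_1,\ e_2,\ e_3,\ e_1+e_2,\ e_2+e_3$\\
\hline
\end{tabular}
\medskip
\caption{The five orbits of polytopes in $X$.}
\label{tab.cells}
\end{table}

Barycentric subdivision makes $X$ a $\Gamma$-CW complex, but the words vertex, edge and triangle will refer to the original polytopes. The stabiliser of a polytope is that of its set of minimal vectors, so it can be read from the table.

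\begin{lemma}\label{lem.stab}
The action of $\Gamma$ on $X$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_B\cong\sym(4)$ acts on $B$ by its reflection representation. A subgroup $\sym(3)$ has as fixed set a segment $I$ joining a vertex to the centre of $T$.
\item $\Gamma_F\cong D_6$ acts on $F$ as the full symmetry group of the hexagon.
\item $\Gamma_T\cong\sym(4)$ acts on $T$ through a surjection onto $\sym(3)$. Every edge lies in exactly one triangle.
\item $\Gamma_v\cong\sym(4)$, and $\Gamma_v\cap\Gamma_T$ is the symmetry group $D_4$ of a square. It embeds in $\Gamma_v$ by its action on the corners, and in $\Gamma_T$ by its action on the sides.
\item All point stabilisers have real type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\Gamma_B$ consists of the signed permutation matrices modulo $\pm1$. It acts faithfully on $(a,b,c)$ by permutations and even sign changes, that is, as the symmetry group of the tetrahedron spanned by the uncut corners. The permutations fix the segment from $(1,1,1)$ to $-\frac23(1,1,1)$.

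(b) An element of $\Gamma_F$ preserves the root system $\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ of type $A_2$, and has a unique representative fixing $e_3$. So $\Gamma_F=\mathrm{Aut}(A_2)=D_6$. A point of $F$ is a form $x^2-xy+y^2+z^2+z\ell(x,y)$, and $D_6$ acts on the linear form $\ell$ by the dual of its reflection representation.

(c) Up to scale, the only linear relation among the $e_i$ is $e_0+e_1+e_2+e_3=0$. Hence the matrices preserving $\{\pm e_i\}$ are the permutations of $e_0,\dots,e_3$ and their negatives. The edges of $T$ correspond to the three pairs $\pm(e_i+e_j)$, that is, to the three ways of dividing $\{0,1,2,3\}$ into two pairs. This gives the surjection.

No three of $e_0,\dots,e_3$ are coplanar. The five vectors of the edge $F\cap T$ contain the coplanar triples $\{e_1,e_2,e_1+e_2\}$ and $\{e_0,e_3,e_1+e_2\}$. To obtain the vectors of a triangle we must therefore delete $e_1+e_2$, and the triangle is $T$.

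(d) Let $f_0,\dots,f_3$ be a basis of $\ZZ^4$ and identify $e_i$ with $f_i-f_{i+1}$, with indices modulo $4$. The minimal vectors of $v$ become the roots $f_i-f_j$ of $A_3$. Since $\mathrm{Aut}(A_3)=\{\pm1\}\times\sym(4)$, the group $\Gamma_v$ is the permutation group of the $f_i$. Regard the $f_i$ as the corners of a square. Its sides are the pairs $\pm e_i$, and the claim follows.

(e) The stabiliser of an interior point of $B$ is a Young subgroup, and that of an interior point of $F$ is $1$, $\ZZ_2$ or $D_6$. By (c), a point of $T$ other than a vertex has its stabiliser inside $\Gamma_T$, and this stabiliser is $\ZZ_2^2$, $D_4$ or $\sym(4)$. Vertices are covered by (d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.intro}}
Let $Y$ be the union of the closed triangles; it contains every vertex and edge. Attaching the hexagons to $Y$ gives the $2$-skeleton $X'$, and attaching the truncated cubes to $X'$ gives $X$. We take the three stages in order.

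\begin{lemma}[The square]\label{lem.square}
The homology $H_\ast^\Gamma(Y)$ is concentrated in degree $0$, where it is
\[\operatorname{coker}\Big((\Ind,-\Ind)\colon\calr(D_4)\to\calr(\Gamma_v)\oplus\calr(\Gamma_T)\Big)\cong\ZZ^5.\]
\end{lemma}

\begin{proof}
Distinct triangles meet only in vertices. We may therefore deform each triangle, equivariantly, onto the three segments joining its centre to its vertices. By Lemma~\ref{lem.stab}(c) and (d), these segments form one orbit with stabiliser $D_4$, so the displayed map is the Bredon complex of the resulting graph. Each of the three representation rings has rank $5$. It thus suffices to show that the map is split injective or, on transposing, that restrictions from $\Gamma_v$ and $\Gamma_T$ span $\calr(D_4)$ over $\ZZ$.

Let $\chi$ and $\chi'$ be the restrictions of the sign characters of $\Gamma_v$ and $\Gamma_T$. A diagonal reflection of the square is odd on the corners and even on the sides, and for the other reflections the reverse holds. So the irreducible characters of $D_4$ are $1,\chi,\chi',\chi\chi'$ and a character $\psi$ of degree two. The first three are restrictions. The permutation character of $\Gamma_v$ on the corners restricts to $1+\chi'+\psi$, which puts $\psi$ in the span. Its product with the sign character restricts to $\chi+\chi\chi'+\psi$, which gives $\chi\chi'$.
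\end{proof}

\begin{lemma}[The hexagon]\label{lem.hexagon}
The homology $H_\ast^\Gamma(X',Y)$ is $\ZZ^3$, concentrated in degree $0$.
\end{lemma}

\begin{proof}
By \eqref{eq.exc} we must compute $H^{D_6}_\ast(F,\partial F)$. The mirrors cut $F$ into twelve sectors, which form a free orbit. Let $s$ and $t$ be the reflections in the two walls of one sector. The transpose of the relative Bredon complex is
\[\calr(D_6)\longrightarrow\calr(\langle s\rangle)\oplus\calr(\langle t\rangle)\longrightarrow\ZZ\longrightarrow0,\]
where the first map is restriction and the second is $(\alpha,\beta)\mapsto\dim\alpha-\dim\beta$. The second map is onto, and its kernel is spanned by the four pairs of linear characters. Each pair extends to $D_6$, whose abelianisation is $\langle s\rangle\times\langle t\rangle$. So the sequence is exact, and it splits because its terms are free. The homology of the original complex is therefore free, concentrated in degree $0$, and of rank $6-4+1=3$.
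\end{proof}

\begin{lemma}[The cube]\label{lem.cube}
The group $H_k^\Gamma(X,X')$ is $\ZZ$ for $k=0,1$ and vanishes otherwise. In degree $1$ it is generated by the segment $I$, labelled with the trivial character of $\sym(3)$.
\end{lemma}

\begin{proof}
Put $W=\Gamma_B=\sym(4)$. By \eqref{eq.exc} we must compute $H^W_\ast(B,\partial B)$. The stabiliser $W_\sigma$ of each simplex $\sigma$ of $B$ is a Young subgroup. By (Y), the chain complex has a basis of elements $[\sigma,H]=\Ind_H^{W_\sigma}1$, indexed by the $W$-orbits of pairs consisting of a simplex $\sigma\not\subset\partial B$ and a Young subgroup $H$ fixing it. Induction is transitive, so the differential replaces $\sigma$ by its boundary and leaves $H$ unchanged. Hence
\[H^W_\ast(B,\partial B)\cong\bigoplus_H H_\ast\big(B^H/N_W(H),\ \partial B^H/N_W(H);\ \ZZ\big),\]
a sum of ordinary homology groups over the five conjugacy classes of Young subgroups.

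For $H=1$, $\sym(2)$ and $\sym(2)\times\sym(2)$, the ball $B^H$ has dimension $3$, $2$ and $1$ respectively. The normaliser acts on it as the tetrahedral reflection group in the first case, and by a single reflection in the other two. The quotient of the boundary is respectively a disc, an arc and a point, and the quotient of the ball is the cone on it. These three summands vanish.

The subgroup $\sym(3)$ is its own normaliser and contributes $H_\ast(I,\partial I;\ZZ)$. Finally, $W$ fixes only the centre of $B$ and contributes $\ZZ$ in degree $0$.
\end{proof}

\begin{thm}[Theorem~\ref{thm.intro}]\label{thm.body}
For $\Gamma=\SL_3(\ZZ)$, the Bredon homology $H_\ast^\Gamma(\Ebar\Gamma)$ is $\ZZ^8$, concentrated in degree $0$, and $KO_n^\Gamma(\Ebar\Gamma)\cong KO_n(\ast)^8$ for every $n\in\ZZ$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem.square} and~\ref{lem.hexagon}, the homology of $X'$ is concentrated in degree $0$, where it is $H_0^\Gamma(Y)\oplus\ZZ^3\cong\ZZ^8$. By Lemma~\ref{lem.cube}, the homology of $X$ vanishes above degree $1$ and there is an exact sequence
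\[0\to H_1^\Gamma(X)\to\ZZ\xrightarrow{\ \delta\ }H_0^\Gamma(Y)\oplus\ZZ^3\to H_0^\Gamma(X)\to\ZZ\to0.\]
We claim that $\delta$ is split injective. The ends of $I$ are a translate of $v$ and the centre of $T$. So $\delta(1)$ lies in $H_0^\Gamma(Y)$ and, up to sign, is represented by
\[\big(\Ind_H^{\Gamma_v}1,\ -\Ind_{H'}^{\Gamma_T}1\big)\in\calr(\Gamma_v)\oplus\calr(\Gamma_T),\qquad\text{where }H\cong H'\cong\sym(3).\]
Let $\rho$ be the irreducible character of degree two of $\Gamma_v\cong\sym(4)$, and put $\theta=1+\sgn-\rho$. This virtual character equals $3$ on elements of order three and $0$ on all others. As it vanishes on $D_4$, Frobenius reciprocity shows that $(\alpha,\beta)\mapsto\langle\alpha,\theta\rangle$ defines a homomorphism $H_0^\Gamma(Y)\to\ZZ$. Its value on the element above is
\[\langle1,\theta|_H\rangle=\tfrac16(3+3)=1,\]
which proves the claim.

Thus $H_1^\Gamma(X)=0$ and $H_0^\Gamma(X)\cong\ZZ^7\oplus\ZZ$. Lemma~\ref{lem.KO}, which applies by Lemma~\ref{lem.stab}(e), now gives the $KO$-homology.
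\end{proof}

\begin{corollary}[Corollary~\ref{cor.intro}]\label{cor.body}
For $G=\GL_3(\ZZ)$ we have $KO_n^G(\Ebar G)\cong KO_n(\ast)^{16}$ for every $n\in\ZZ$.
\end{corollary}

\begin{proof}
We have $G=\Gamma\times\{\pm1\}$, and $-1$ acts trivially on $X$. Each stabiliser $H$ is replaced by $H\times\{\pm1\}$, which again has real type. Decomposing by the eigenvalue of $-1$ gives $\calr(H\times\{\pm1\})=\calr(H)^2$, compatibly with induction. Hence $C_\ast^G(X)=C_\ast^\Gamma(X)^2$, and Lemma~\ref{lem.KO} applies with $r=16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ash} A.~Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984), 459--468.

\bibitem{Barcenas} N.~B\'arcenas, \emph{A survey of computations of Bredon cohomology}, arXiv:2302.10415.

\bibitem{BV} N.~B\'arcenas and M.~Vel\'asquez, \emph{Twisted equivariant $K$-theory and $K$-homology of $\mathrm{Sl}_3\ZZ$}, Algebr. Geom. Topol. \textbf{14} (2014), 823--852.

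\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^\ast$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

\bibitem{DL98} J.~F.~Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory \textbf{15} (1998), 201--252.

\bibitem{DL13} J.~F.~Davis and W.~L\"uck, \emph{The topological $K$-theory of certain crystallographic groups}, J. Noncommut. Geom. \textbf{7} (2013), 373--431.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{Gjoneski} O.~Gjoneski, \emph{Contracting the well-rounded retract}, arXiv:1204.5218.

\bibitem{Henn} H.-W.~Henn, \emph{The cohomology of $\SL(3,\ZZ[1/2])$}, $K$-Theory \textbf{16} (1999), 299--359.

\bibitem{Hughes} S.~Hughes, \emph{On the equivariant $K$- and $KO$-homology of some special linear groups}, Algebr. Geom. Topol. \textbf{21} (2021), 3483--3512. Numbering as in arXiv:2004.08199.

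\bibitem{Karoubi} M.~Karoubi, \emph{Equivariant $K$-theory of real vector spaces and real projective spaces}, Topology Appl. \textbf{122} (2002), 531--546.

\bibitem{LORS} J.-F.~Lafont, I.~J.~Ortiz, A.~D.~Rahm and R.~J.~S\'anchez-Garc\'ia, \emph{Equivariant $K$-homology for hyperbolic reflection groups}, Q. J. Math. \textbf{69} (2018), 1475--1505.

\bibitem{Rahm} A.~D.~Rahm, \emph{On the equivariant $K$-homology of $\mathrm{PSL}_2$ of the imaginary quadratic integers}, Ann. Inst. Fourier \textbf{66} (2016), 1667--1689.

\bibitem{SG} R.~S\'anchez-Garc\'ia, \emph{Bredon homology and equivariant $K$-homology of $\SL(3,\ZZ)$}, J. Pure Appl. Algebra \textbf{212} (2008), 1046--1059.

\bibitem{Soule} C.~Soul\'e, \emph{The cohomology of $\SL_3(\ZZ)$}, Topology \textbf{17} (1978), 1--22.

\end{thebibliography}

\end{document}
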